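# A short proof of the height formulae for congruence lattices of semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brookes, East, Miller, Mitchell and Ruškuc expressed the heights of the left, right and two-sided congruence lattices of a semigroup in terms of its Schützenberger groups. They deduced exact formulae for the full transformation monoid. We give a short, self-contained proof of these theorems in their original generality. A minimal-pair argument replaces the theory of modular elements and Rees quotients, and the relevant congruences on an $\mathscr L$-class are identified directly as orbit relations.

## 1. Introduction

The *height* $\operatorname{Ht}P$ of a poset $P$ is the supremum of the cardinalities of its chains. We write $\operatorname{LCong}S$, $\operatorname{RCong}S$ and $\operatorname{Cong}S$ for the lattices of left, right and two-sided congruences of a semigroup $S$. We write $\operatorname{Sub}G$ and $\operatorname{NSub}G$ for the lattices of subgroups and normal subgroups of a group $G$.

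### Known results

Cameron, Solomon and Turull [3] proved that the symmetric group satisfies $\operatorname{Ht}\operatorname{Sub}\mathcal S_n=\lceil 3n/2\rceil-b(n)$, where $b(n)$ is the number of ones in the binary expansion of $n$. For the full transformation monoid $\mathcal T_n$, Mal'cev [7] classified the two-sided congruences, and Cameron, Gadouleau, Mitchell and Peresse [2] studied chains of subsemigroups.

The following four theorems are due to Brookes, East, Miller, Mitchell and Ruškuc [1]. Transformations are composed from left to right, and $S(n,r)$ denotes a Stirling number of the second kind.

**Theorem 1** ([1, Theorems 1.3 and 1.4]).

$$\operatorname{Ht}\operatorname{LCong}\mathcal T_n=\sum_{r=1}^n\binom nr\operatorname{Ht}\operatorname{Sub}\mathcal S_r\qquad(n\ge1),$$

$$\operatorname{Ht}\operatorname{RCong}\mathcal T_n=1+\sum_{r=1}^nS(n,r)\operatorname{Ht}\operatorname{Sub}\mathcal S_r\qquad(n\ge2).$$

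To state the general results, let a monoid $M$ act on a set $A$. Let $\operatorname{Con}A$ be the lattice of *congruences* of $A$, that is, equivalences preserved by $M$. The *components* of $A$ are the classes of the relation $Mx=My$.

Call an equivalence $\theta$ on a component $C$ *admissible* if, for all $m\in M$,

$$x\mathrel\theta y\ \text{ and }\ mx\in C\quad\Longrightarrow\quad my\in C\ \text{ and }\ mx\mathrel\theta my.$$

These are the usual congruences of the partial action on $C$; see, for example, [8]. Let $P(C)$ be the set of admissible equivalences, ordered by inclusion. If $C$ is closed under $M$, then $P(C)=\operatorname{Con}C$.

**Theorem 2** ([1, Theorem 4.4], in the notation explained in Section 6). *If $A$ is non-empty and has finitely many components $C_1,\dots,C_k$, then*

$$\operatorname{Ht}\operatorname{Con}A=\sum_{i=1}^k\operatorname{Ht}P(C_i).$$

Let $S^1$ be the semigroup $S$ with an identity adjoined if necessary. Left, right and two-sided multiplication by $S^1$ give three actions on $S$. Their congruences are the left, right and two-sided congruences of $S$. Their components are, by definition, Green's $\mathscr L$-, $\mathscr R$- and $\mathscr J$-classes. As usual, $\mathscr H=\mathscr L\cap\mathscr R$ and $\mathscr D=\mathscr L\circ\mathscr R$.

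A component $C$ of one of these actions is *separable* (called $\mathscr H$-separable in [1]) if, whenever $x,y\in C$ are not $\mathscr H$-related, some $m\in M$ keeps exactly one of $mx,my$ in $C$. It is immediate that

$$\text{every admissible equivalence on a separable component is contained in }\mathscr H.\tag{1}$$

The *Schützenberger group* of an $\mathscr H$-class $H$ consists of the maps $H\to H$, $z\mapsto zt$, where $t\in S^1$ and $Ht\subseteq H$. Using left multiplications instead gives an isomorphic group [4, §2.4].

**Theorem 3** ([1, Theorems 7.11 and 8.2]). *Let $S$ have finitely many $\mathscr L$-classes. Choose one $\mathscr L$-class from each $\mathscr D$-class, say $L_1,\dots,L_d$, with $L_1$ minimal. Let $m_r$ be the number of $\mathscr L$-classes in the $\mathscr D$-class of $L_r$, and let $\Gamma_r$ be the Schützenberger group of an $\mathscr H$-class in $L_r$. If $L_2,\dots,L_d$ are separable, then*

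$$\operatorname{Ht}\operatorname{LCong}S=m_1\operatorname{Ht}\operatorname{Con}L_1+\sum_{r=2}^d m_r\operatorname{Ht}\operatorname{Sub}\Gamma_r.$$

*The dual statement holds for $\mathscr R$-classes and right congruences.*

A $\mathscr J$-class $J$ is *stable* if, for all $x\in J$ and $s\in S^1$, we have $sx\in J\Rightarrow sx\mathrel{\mathscr L}x$ and $xs\in J\Rightarrow xs\mathrel{\mathscr R}x$.

**Theorem 4** ([1, Theorem 9.10]). *Let $S$ have finitely many $\mathscr J$-classes $J_1,\dots,J_d$, all stable, with $J_1$ minimal. Let $\Gamma_r$ be the Schützenberger group of an $\mathscr H$-class in $J_r$. If $J_2,\dots,J_d$ are separable, then*

$$\operatorname{Ht}\operatorname{Cong}S=\operatorname{Ht}\operatorname{Con}J_1+\sum_{r=2}^d\operatorname{Ht}\operatorname{NSub}\Gamma_r.$$

Here $\operatorname{Con}L_1$ refers to the left action of $S^1$, and $\operatorname{Con}J_1$ to the two-sided action. The semigroup need not be finite or regular, and heights may be infinite cardinals.

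### What is new

The contribution of this paper is the proof. The only earlier proof I know is that of [1], and it is simplified in three places.

1. In [1], Theorem 2 rests on eleven preliminary results about principal factors, modular elements of lattices, Rees quotients and congruence extension. Here we give each congruence one label per component, and a minimal pair shows that enlarging the congruence raises some label. There are no joins, no quotients and no induction.
2. In [1], subgroups enter by transporting a group law onto an $\mathscr H$-class, restricting congruences to that class, and inverting the restriction by analysing generated congruences. Here the group acts on the whole $\mathscr L$-class, and the required equivalences are the orbit relations of its subgroups. Neither this argument nor its two-sided version generates a congruence from a set of pairs.
3. In [1], separability in $\mathcal T_n$ is referred to a criterion on matrices of idempotents, or to [5]. Here it is checked directly with two explicit maps.

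The plan of summing over components and the separability hypothesis come from [1]. Bounding a chain by mapping it into a product is a standard device, used in [1, 2, 3]. The action of the Schützenberger group on a whole Green's class is classical (see [4, 9]), as are syntactic congruences and separating maps of the kind used in Section 4 (compare [5, 7]).

No result of [1] is used. Sections 2–4 prove Theorems 1–3, and Section 5 proves Theorem 4. We do not repeat the applications to other families of monoids in [1].

## 2. Counting along a chain

**Proof of Theorem 2.** Reachability partially orders the components. We may therefore number them so that each $B_i=C_1\cup\dots\cup C_i$ is closed under $M$. Put $B_0=\varnothing$ and $h_i=\operatorname{Ht}P(C_i)$.

*Upper bound.* Give each $\sigma\in\operatorname{Con}A$ the labels

$$\sigma_i=\begin{cases}\infty&\text{if some element of }C_i\text{ is }\sigma\text{-related to an element of }B_{i-1},\\ \sigma|_{C_i}&\text{otherwise.}\end{cases}$$

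In the first case *every* element of $C_i$ is related to an element of $B_{i-1}$. This is because $M$ moves any element of $C_i$ to any other and preserves $B_{i-1}$.

In the second case $\sigma_i$ is admissible. Indeed, if $x\mathrel{\sigma_i}y$ and $mx\in C_i$, then $my$ lies in $B_i$ and is related to $mx$, so it lies in $C_i$.

Regard $\infty$ as larger than every member of $P(C_i)$. Clearly $\sigma\subseteq\tau$ implies $\sigma_i\le\tau_i$ for all $i$. We claim that

$$\sigma\subsetneq\tau\quad\Longrightarrow\quad\sigma_i<\tau_i\ \text{ for some }i.\tag{2}$$

Choose $(x,y)\in\tau\setminus\sigma$, with $x\in C_i$ and $y\in C_j$, so that $i+j$ is least. By symmetry assume $j\le i$. If $\sigma_i=\infty$, then $x\mathrel\sigma x'$ for some $x'\in B_{i-1}$, and the pair $(x',y)\in\tau\setminus\sigma$ contradicts minimality. So $\sigma_i$ is an equivalence not containing $(x,y)$. On the other hand, either $\tau_i=\infty$, or $j=i$ and $(x,y)\in\tau_i$. This proves (2).

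Suppose all the $h_i$ are finite. Along a chain of congruences, the $i$th label rises at most $h_i$ times. The first label is never $\infty$, so it rises at most $h_1-1$ times. By (2), the chain has at most $\sum h_i$ members. If some $h_i$ is infinite, (2) still shows that members of a chain are determined by their labels, which gives the bound $\prod(h_i+1)=\sum h_i$.

*Lower bound.* Let $\Delta$ be equality on $A$, and write $B^2=B\times B$. For $\theta\in P(C_i)$ put

$$\widehat\theta=\Delta\cup B_{i-1}^2\cup\theta.$$

This is a congruence, since each $m\in M$ sends a pair in $\theta$ either into $\theta$ or into $B_{i-1}^2$. Moreover,

$$\Delta\cup B_{i-1}^2\ \subseteq\ \widehat\theta\ \subseteq\ \Delta\cup B_i^2,$$

and the second inclusion is strict for $i\ge2$.

Choose a chain in each $P(C_i)$. The resulting congruences $\widehat\theta$ form a single chain. At most one repetition occurs, between the universal relation on $C_1$ and equality on $C_2$. If it does occur, then $k\ge2$, so $A^2$ is not yet in the chain and we add it. Taking suprema gives $\operatorname{Ht}\operatorname{Con}A\ge\sum h_i$. ∎

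## 3. Admissible equivalences are orbit relations

We recall Green's lemma [6], with its proof. Write $L_x$ for the $\mathscr L$-class of $x$.

> If $y=xt$ and $x=yu$ with $t,u\in S^1$, then $z\mapsto zt$ is a bijection $L_x\to L_y$ with inverse $z\mapsto zu$.

Indeed, right multiplication preserves $\mathscr L$, and every $z\in L_x$ has the form $sx$, so $ztu=sxtu=z$. The other composite is the identity by symmetry.

Fix an $\mathscr L$-class $L$. Let $\Gamma=\Gamma(L)$ be the group of permutations $g$ of $L$ such that both $g$ and $g^{-1}$ are right multiplications by elements of $S^1$. We write these permutations on the right.

By definition, $xg\mathrel{\mathscr H}x$ for all $x\in L$ and $g\in\Gamma$. Conversely, Green's lemma shows that

$$\text{if }x\in L\text{ and }xt\mathrel{\mathscr H}x,\text{ then }z\mapsto zt\text{ belongs to }\Gamma.\tag{3}$$

So the orbits of $\Gamma$ are the $\mathscr H$-classes in $L$. Associativity gives

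$$s(xg)=(sx)g\qquad\text{whenever }x,sx\in L.\tag{4}$$

Every element of $L$ is a left multiple of every other. Hence, by (4), an element of $\Gamma$ that fixes one point fixes all points. Thus $\Gamma$ acts freely. Together with (3), this shows that restriction to any $\mathscr H$-class in $L$ identifies $\Gamma$ with the Schützenberger group of that class.

**Lemma 5.** *Sending a subgroup to its orbit relation is an order isomorphism from $\operatorname{Sub}\Gamma$ onto $\{\theta\in P(L):\theta\subseteq\mathscr H\}$. In particular, if $L$ is separable, then $P(L)\cong\operatorname{Sub}\Gamma$.*

*Proof.* Orbit relations lie in $\mathscr H$ and are admissible by (4). Since $\Gamma$ acts freely, inclusion of subgroups is equivalent to inclusion of their orbit relations.

Conversely, let $\theta\subseteq\mathscr H$ be admissible. The set

$$K=\{g\in\Gamma: z\mathrel\theta zg\text{ for all }z\in L\}$$

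is a subgroup whose orbit relation lies in $\theta$. If $x\mathrel\theta y$, then $y=xg$ for some $g\in\Gamma$. For any $z=sx\in L$, admissibility and (4) give $z=sx\mathrel\theta s(xg)=zg$. Thus $g\in K$, so $\theta$ is the orbit relation of $K$.

The last assertion follows from (1). ∎

**Proof of Theorem 3.** By Theorem 2, $\operatorname{Ht}\operatorname{LCong}S$ is the sum of $\operatorname{Ht}P(L)$ over all $\mathscr L$-classes $L$. The minimal class $L_1$ is closed under left multiplication, so $P(L_1)=\operatorname{Con}L_1$. For $r\ge2$, Lemma 5 gives $P(L_r)\cong\operatorname{Sub}\Gamma_r$.

It remains to collect equal terms. If $L$ and $L'$ lie in the same $\mathscr D$-class, Green's lemma gives a bijection $z\mapsto zt$ from $L$ to $L'$, with inverse $z\mapsto zu$. It commutes with left multiplication. Also, for $z\in L$ we have $sz\in L\iff szt\in L'$, since $sztu=sz$. Hence $P(L)\cong P(L')$, and the formula follows.

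For right congruences, apply this to the opposite semigroup. ∎

## 4. The full transformation monoid

**Proof of Theorem 1.** The left multiples of $\alpha\in\mathcal T_n$ are the maps whose image lies in $\operatorname{im}\alpha$. Its right multiples are the maps whose kernel contains $\ker\alpha$. So the maps of rank $r$ form $\binom nr$ $\mathscr L$-classes, one for each image, and $S(n,r)$ $\mathscr R$-classes, one for each kernel.

The right multiplications preserving such an $\mathscr L$-class act by permuting the $r$ image points, and every permutation occurs. Likewise, the left multiplications preserving such an $\mathscr R$-class act by permuting the $r$ kernel classes arbitrarily. In both cases the group is $\mathcal S_r$.

To check separability, let $\alpha$ and $\beta$ have the same rank $r$.

**(a)** Suppose $\ker\alpha\ne\ker\beta$. Both kernels have $r$ classes, so there are points $u,v$ with $u\beta=v\beta$ and $u\alpha\ne v\alpha$. Choose representatives for the classes of $\ker\alpha$, including $u$ and $v$. Let $s$ send each point to its representative. Then $s\alpha=\alpha$, while $s\beta$ has rank less than $r$.

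**(b)** Suppose $\operatorname{im}\alpha\ne\operatorname{im}\beta$ and $r\ge2$. Choose $u\in\operatorname{im}\beta\setminus\operatorname{im}\alpha$. Let $s$ send $u$ to another point of $\operatorname{im}\beta$ and fix everything else. Then $\alpha s=\alpha$, while $\beta s$ has rank less than $r$.

By (a), every $\mathscr L$-class is separable. By (b), so is every $\mathscr R$-class of rank at least $2$. By Lemma 5 and its dual, each of these classes contributes $\operatorname{Ht}\operatorname{Sub}\mathcal S_r$ to the sum in Theorem 2. This proves the first formula.

The remaining $\mathscr R$-class consists of the constant maps, on which $\mathcal T_n$ acts as it does on $\{1,\dots,n\}$. Any two distinct points can be mapped to any two points. So for $n\ge2$ this class has exactly two congruences, and it contributes $2=1+\operatorname{Ht}\operatorname{Sub}\mathcal S_1$. This proves the second formula. ∎

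## 5. Two-sided congruences

Let $J$ be a stable $\mathscr J$-class. If $x$ and $sxt$ lie in $J$, then so do $sx$ and $xt$. Stability therefore gives

$$x,\,sxt\in J\quad\Longrightarrow\quad sx\mathrel{\mathscr L}x\quad\text{and}\quad x\mathrel{\mathscr R}xt\mathrel{\mathscr L}sxt.\tag{5}$$

**Lemma 6.** *If $J$ is stable and separable, and $L\subseteq J$ is an $\mathscr L$-class, then $P(J)\cong\operatorname{NSub}\Gamma(L)$.*

*Proof.* Put $\Gamma=\Gamma(L)$ and fix $a\in L$. Each $\theta\in P(J)$ lies in $\mathscr H$ by (1), so $\theta|_L$ is admissible for the left action. By Lemma 5, it is the orbit relation of a subgroup $N_\theta$ of $\Gamma$.

Elements $g\in\Gamma$ are right multiplications, so they preserve $\theta|_L$. For $h\in N_\theta$, the relation $ag^{-1}\mathrel\theta ag^{-1}h$ thus gives $a\mathrel\theta ag^{-1}hg$. Since the action is free, $N_\theta$ is normal. We have obtained an order-preserving map $\theta\mapsto N_\theta$ from $P(J)$ to $\operatorname{NSub}\Gamma$.

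*The map reflects order.* Suppose $N_\theta\subseteq N_\varphi$ and $x\mathrel\theta y$. Write $a=sxt$. By (5), $xt\in L$ and $xtu=x$ for some $u\in S^1$. Since $y\mathrel{\mathscr L}x$, also $ytu=y$. Now $(xt,yt)\in\theta|_L\subseteq\varphi$, and multiplying by $u$ gives $x\mathrel\varphi y$.

*The map is onto.* Let $N$ be normal in $\Gamma$, and put $X=aN$. Define an equivalence on $J$ by

$$x\mathrel\theta y\quad\text{if and only if}\quad \bigl(sxt\in X\iff syt\in X\bigr)\text{ for all }s,t\in S^1.$$

The same formula defines a congruence on all of $S$, the syntactic congruence of $X$. A two-sided multiple of an element of $J$ lies in $J$ exactly when some further multiple lies in $X$. Hence $\theta$ is admissible.

We show that the $\theta$-class of $a$ is $X$, which gives $N_\theta=N$. Taking $s=t=1$ shows that this class lies in $X$. Conversely, let $x,y\in X$, say $y=xh$ with $h\in N$, and suppose $sxt\in X$. By (5), $sx\in L$ and $xt\mathrel{\mathscr H}x$. By (3), $t$ acts on $L$ as some $g\in\Gamma$. Using (4),

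$$syt=(sx)hg=(sxt)\,g^{-1}hg\in X.$$

Interchanging $x$ and $y$ gives the reverse implication, so $x\mathrel\theta y$. ∎

**Proof of Theorem 4.** Apply Theorem 2 to the two-sided action. The minimal class $J_1$ is closed under this action, so $P(J_1)=\operatorname{Con}J_1$. Lemma 6 evaluates the other terms. ∎

## 6. Agreement with the original statements

This section only translates terminology, and the proofs above do not depend on it.

**Unary algebras.** Theorem 4.4 of [1] concerns a unary algebra $A$. Let $M$ be the monoid of maps generated by its basic operations. The congruences are unchanged, and the $\mathscr G$-classes of [1] are our components.

The *principal factor* of a component $C$ is $\overline C=C\cup\{0\}$, where $0$ is fixed and an element that would leave $C$ is sent to $0$. A congruence of $\overline C$ relating $0$ to an element of $C$ is universal, since that element can be moved to any other element of $C$. The remaining congruences are exactly $\theta\cup\{(0,0)\}$ with $\theta\in P(C)$. Thus $\operatorname{Ht}\operatorname{Con}\overline C=\operatorname{Ht}P(C)+1$, and Theorem 2 becomes the formula of [1]:

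$$\operatorname{Ht}\operatorname{Con}A=\sum_{i=1}^k\operatorname{Ht}\operatorname{Con}\overline{C_i}-k.$$

**Separability.** In [1], separability is defined by a list of equivalent conditions (Propositions 7.4 and 9.6), and our definition is condition (iii) of each list. For completeness, we check that the others imply it.

For $x,y\in C$, write $x\equiv y$ if $mx\in C\iff my\in C$ for all $m\in M$. This is the greatest member of $P(C)$, and our definition says that it lies in $\mathscr H$. Conditions (i) and (ii) each entail that $\mathscr H|_C$ is a maximal member of $P(C)$, so that it equals $\equiv$.

Condition (iv), for a stable $\mathscr J$-class $J$, says that all its $\mathscr L$- and $\mathscr R$-classes are separable. Assume this, and let $x\equiv y$ in $J$. By (5) there is $z$ with $y\mathrel{\mathscr R}z\mathrel{\mathscr L}x$. For every $s\in S^1$ we have $sz\mathrel{\mathscr R}sy$, so stability gives

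$$sz\in L_x\iff sy\in J\iff sx\in L_x.$$

Hence $z\mathrel{\mathscr H}x$, and so $x\mathrel{\mathscr R}y$. Dually $x\mathrel{\mathscr L}y$, as required.

## References

1. M. Brookes, J. East, C. Miller, J. D. Mitchell and N. Ruškuc, *Heights of one- and two-sided congruence lattices of semigroups*, Pacific J. Math. **333** (2024), 17–57. Numbering follows arXiv:2310.08229.
2. P. J. Cameron, M. Gadouleau, J. D. Mitchell and Y. Peresse, *Chains of subsemigroups*, Israel J. Math. **220** (2017), 479–508.
3. P. J. Cameron, R. Solomon and A. Turull, *Chains of subgroups in symmetric groups*, J. Algebra **127** (1989), 340–352.
4. A. H. Clifford and G. B. Preston, *The Algebraic Theory of Semigroups*, Vol. I, American Mathematical Society, 1961.
5. J. East and N. Ruškuc, *Congruence lattices of ideals in categories and (partial) semigroups*, Mem. Amer. Math. Soc. **284** (2023); arXiv:2001.01909.
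6. J. A. Green, *On the structure of semigroups*, Ann. of Math. (2) **54** (1951), 163–172.
7. A. I. Mal'cev, *Symmetric groupoids* (Russian), Mat. Sbornik N.S. **31(73)** (1952), 136–151.
8. S. Margolis and B. Steinberg, *On the minimal faithful degree of Rhodes semisimple semigroups*, arXiv:2302.06539.
9. B. Steinberg, *Semigroup actions, covering spaces and Schützenberger groups*, arXiv:0905.4888.
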